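\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\li}{li}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The number of Bernoulli denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of integers up to $x$ which are denominators of Bernoulli numbers is asymptotic to $Cx/\log x$, answering a question of Pomerance and Wagstaff. The relative error is at most $(\log x)^{-\delta+o(1)}$, where $\delta=0.08607\ldots$ is the multiplication table constant. The proportion of denominators with two prime factors larger than $y$ is $(\log y)^{-\delta+o(1)}$.
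\end{abstract}

\maketitle

\section{Introduction}

Let $\cD=\{6,30,42,66,\ldots\}$ be the set of denominators of the Bernoulli numbers $B_2,B_4,\ldots$, and let $D(x)$ count its elements up to $x$. By the von Staudt--Clausen theorem, for even $n$ the denominator of $B_n$ is
\[
D_n=\prod_{p-1\mid n}p .
\]
Thus $d>2$ lies in $\cD$ if and only if $D_{\lambda(d)}=d$, where $\lambda$ is Carmichael's function.

Erd\H os and Wagstaff \cite{EW} showed that each $d\in\cD$ equals $D_n$ for a positive proportion of $n$. Their main step was that few integers have a large divisor of the form $p-1$. Following McNew, Pollack and Pomerance \cite{MPP}, Ford \cite{F1} made this precise: for $3\le y\le\sqrt x$, the number of $n\le x$ divisible by some $p-1$ with $p>y$ has order $x(\log y)^{-\delta}(\log\log y)^{-1/2}$, where
\[
\delta=1-\frac{1+\log\log2}{\log2}=0.08607\ldots .
\]
These results describe the denominators ordered by subscript. For the denominators ordered by size, the best result known is due to Pomerance and Wagstaff, and rests on \cite{LP} and \cite{LPP}.

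\begin{thmA}[\cite{PW}]
(i) We have $D(x)=x/(\log x)^{1+o(1)}$.

(ii) For each $d\in\cD$, the primes $p$ with $D_{p-1}=dp$ have a relative density $c_d>0$. In particular, $D(x)\gg x/\log x$.
\end{thmA}

They tabulate $D(x)/\pi(x)$, which falls from $0.053$ at $x=10^5$ to $0.037$ at $x=10^9$, and leave open whether this ratio converges, or is even bounded \cite[\S5]{PW}. We prove that it converges, and describe the shape of a typical denominator.

\begin{thm}\label{main}
(i) There is a constant $C>0$ such that for every $\eps>0$,
\[
D(x)=C\,\frac{x}{\log x}+O_\eps\Big(\frac{x}{(\log x)^{1+\delta-\eps}}\Big).
\]

(ii) For each $m$, the primes $p$ with $mp\in\cD$ have a relative density $\rho(m)$, and $C=\sum_m\rho(m)/m$.

(iii) The elements of $\cD$ with at least two prime factors larger than $y$ have a relative density in $\cD$, and this density is $(\log y)^{-\delta+o(1)}$ as $y\to\infty$.
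\end{thm}

Part (a) of the following was predicted in \cite[\S5]{PW}, and part (b) proves the conjecture made there that $c_6$ is the largest of the $c_d$.

\begin{cor}\label{cor}
(a) For almost all $d\in\cD$, the number $d+1$ is composite.

(b) We have $c_d\le\frac34c_6$ for every $d\in\cD$ other than $6$.
\end{cor}

\textbf{Remarks.} By (iii), the exponent $\delta$ is the true rate of convergence of the series for $C$. We expect it to be optimal in (i) as well, but do not prove this, and we have not computed $C$.

The upper bounds in \cite{EW,MPP,F1,LPP} show that an integer with few divisors rarely has a large shifted prime divisor. We need a converse: an integer with many divisors rarely fails to have one. The second moment arguments of \cite{F1,FLP} produce many integers with such a divisor, but do not bound the number of exceptions. Lemma \ref{key} leads to such a bound, and is the main new ingredient.

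\medskip
\textbf{Notation.} The letters $p,q,\ell,P$ denote primes, and $\log_2x=\log\log x$. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, $\omega(n)$ for the number of distinct prime factors, and $\tau(n)$ for the number of divisors. The $y$-smooth part of $n$ is its largest divisor $b$ with $P^+(b)\le y$. Throughout,
\[
y_j=\exp(16^j),\qquad I_j=(y_j,y_{j+1}],\qquad \sigma=\frac1{\log2},\qquad z=1.0615 .
\]
By Mertens' theorem, $\sum_{\ell\in I_j}1/\ell=\log16+O(16^{-j})$. With $Q(t)=t\log t-t+1$, we have
\begin{equation}\label{const}
\sigma\log16=4,\qquad Q(\sigma)=2Q(\sigma/2)=\delta,\qquad z>2^\delta=1.06147\ldots .
\end{equation}

\section{Heuristic discussion}

An integer is likely to have a shifted prime divisor near $y$, on the $\log\log$ scale, once its $y$-smooth part has more than $\log y$ divisors. This requires $\sigma\log_2y$ prime factors, that is, four in each interval $I_j$. One shifted prime supplies about $\log_2y$ prime factors, and two supply about $2\log_2y$. Since $1<\sigma<2$, a denominator can easily contain one large prime. Two large primes will usually force further primes into it. The cheapest way to prevent this is for both shifted primes to have only $\frac\sigma2\log_2y$ prime factors below $y$, which has probability about $(\log y)^{-2Q(\sigma/2)}=(\log y)^{-\delta}$.

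To prove that there is no cheaper way, we expose the prime factors of $\lambda(d)$ one interval $I_j$ at a time, as in the sprinkling method for random graphs. Suppose that the part exposed so far has many divisors $a$. Sieve methods show that about a quarter of the integers $v$ free of small prime factors make some $2av+1$ prime. So each new interval gives each shifted prime an independent chance of creating a forbidden divisor.

One quarter is far from the expected truth, and the constant matters. An integer $d$ with many prime factors gives $\lambda(d)$ a surplus of divisors, which makes a forbidden divisor more likely at a later stage and so feeds the error term in (i). To reach the exponent $\delta$, the chance of failure in each interval must offset a weight $2^\delta$ attached to every prime factor. It does so, narrowly; see \eqref{numeric}.

\section{Tools from the anatomy of integers}

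Let $W=\prod_\ell\ell^{e_\ell}$ be a formal product with independent exponents, where $\PR(e_\ell\ge e)=1/\phi(\ell^e)$. Let $W_j$ be its $y_j$-smooth part. For even $y_j$-smooth $b$,
\begin{equation}\label{Wlaw}
\PR(W_j=b)\asymp\frac1{\phi(b)\log y_j}.
\end{equation}
This is the Kubilius model for shifted primes. The next lemma is a special case of \cite[Theorem 1]{F2}.

\begin{lem}\label{kub}
Suppose that $\log X/\log y_j\ge\log_2X$. Uniformly for all sets $\mathcal B$, the number of $p\le X$ for which the $y_j$-smooth part of $p-1$ lies in $\mathcal B$ is
$\pi(X)\big(\PR(W_j\in\mathcal B)+O((\log X)^{-3})\big)$.
\end{lem}

\begin{lem}\label{rankin}
If $y\ge y_1$ and $L\ge\log_2y$, then
\[
\sum_{\substack{m>y^{L^3}\\P^+(\phi(m))\le y}}\frac{\mu^2(m)}m+\sum_{\substack{b>y^{L^3}\\P^+(b)\le y}}\frac1b\ll e^{-L^2/2}.
\]
\end{lem}

\begin{proof}
We use Rankin's trick with exponent $\xi=1/(L\log y)$, which saves a factor $e^{-L^2}$. The standard bound $\sum_{P^+(b)\le y}b^{-1+1/\log y}\ll\log y\le e^L$ handles the second sum. Next, $p^\xi\le e$ for $p\le y^L$, and $p^\xi\le e^{1-L}p^{1/\log y}$ for $p>y^L$. Hence $\sum_{P^+(p-1)\le y}p^{\xi-1}\ll L$, and the first sum is at most $e^{-L^2+O(L)}$.
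\end{proof}

A product of independent random primes from $I_j$ is not evenly distributed among the integers free of primes up to $y_j$. However, it has a random divisor which is. We extract one with exponential clocks, a device related to Arratia's coupling \cite{Ar}. For $4\le u\le16$, put
\[
G(u)=1+z\int_{\max(16,u+1)}^{u+16}\Big(\frac1r+\frac{15z}{(r+1)^2}\Big)\,dr .
\]

\begin{lem}\label{clock}
Let $w=y_j$. Let $S$ be a product of distinct primes $\ell\in I_j$, chosen independently with probabilities $1/\ell+O(1/\ell^2)$. Let $\cV$ be any set of integers $v\in(w^4,w^{16}]$ with $P^-(v)>w$. Then, as $j\to\infty$,
\[
\E\big[z^{\omega(S)}\one(S\text{ has no divisor in }\cV)\big]\le16^{z-1}-\frac z{16}\sum_{v\in\cV}\frac1v\,G\Big(\frac{\log v}{\log w}\Big)+o(1).
\]
\end{lem}

\begin{proof}
Put $t_\ell=\log\ell/\log w$. Give each $\ell\mid S$ an independent exponential lifetime of rate $t_\ell$. Let $v^*$ be the product of the living primes at the first moment when this product is at most $w^{16}$.

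Let $v=w^u\in\cV$ be squarefree. Then $v^*=v$ if $S=v$, or if at some time $s$ a prime $\ell$ with $u+t_\ell>16$ dies and leaves exactly the primes of $v$ alive. Hence
\[
\E\big[z^{\omega(S)}\one(v^*=v)\big]=(1+o(1))\frac{z^{\omega(v)}}{16v}\bigg(1+z\sum_{\substack{\ell\in I_j,\ \ell\nmid v\\u+t_\ell>16}}\frac{t_\ell}\ell\int_0^\infty e^{-s(u+t_\ell)}\Phi(s)\,ds\bigg),
\]
where the factor $\Phi(s)=\exp\big(z\int_1^{16}(1-e^{-st})\,dt/t\big)$ accounts for the primes that died before time $s$. Since $1-e^{-t}\ge t/(1+t)$,
\[
\Phi(s)\ge\Big(\frac{1+16s}{1+s}\Big)^z\ge1+15zse^{-s}.
\]
Integrating over $s$ and then summing over $\ell$ with Mertens' theorem, we find that the expectation is at least $(1+o(1))zG(u)/(16v)$.

The events $v^*=v$ are disjoint, and $\E z^{\omega(S)}=16^{z-1}+o(1)$. Also $\sum_{v\in\cV}1/v\ll1$, and the non-squarefree $v$ contribute $o(1)$ to this sum. The lemma follows.
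\end{proof}

\section{Tools from sieve methods}

We use the upper bound sieve and the fundamental lemma \cite[Theorems 2.2 and 2.5]{HR}, and the linear sieve \cite[Chapters 11 and 12]{FI}. Consider a problem of dimension at most one, with density function $\varrho$ and sifting primes at most $y$. The linear sieve gives upper and lower weights of level $y^s$, bounded by $1$ in absolute value. Their main terms are respectively at most $F(s)+o(1)$ and at least $f(s)-o(1)$ times $\prod(1-\varrho(\ell))$. Here $F(2)=e^\gamma$, $f$ is nondecreasing, and $f(s)=2e^\gamma s^{-1}\log(s-1)$ for $2\le s\le4$.

We also need the Bombieri--Vinogradov theorem with the exceptional character removed. For each large $w$ there is a prime $p_0(w)$, tending to infinity with $w$, such that for fixed $\eta>0$ and $w\le X\le w^{17}$,
\begin{equation}\label{BV}
\sum_{\substack{r\le X^{1/2-\eta}\\p_0(w)\nmid r}}\ \max_{2\le Y\le X}|E(Y;r)|\ll Xe^{-c_1\sqrt{\log w}},\qquad E(Y;r)=\pi(Y;r,1)-\frac{\li Y}{\phi(r)} .
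\end{equation}
Here and below $c_1,c_2,c_3$ are positive constants. This well-known estimate comes from the Landau--Page theorem and the proof in \cite[Ch.~28]{Da}; it is used in \cite{Ma}, for example. One takes $p_0(w)$ to be the largest prime factor of the exceptional conductor, if there is one, and any prime above $w^{17}$ otherwise.

\begin{lem}\label{block}
Let $j\ge0$ and $b\ge1$. As $c$ runs over the integers $c>1$ composed of primes from $I_j$,
\[
\sum_{bc+1\text{ prime}}\frac{\tau(c)}c\ll\frac b{\phi(b)\log y_j}.
\]
\end{lem}

\begin{proof}
Write $c=\ell c'$. By the sieve, the sum of $1/\ell$ over $\ell>y_j$ with $bc'\ell+1$ prime is $\ll bc'/(\phi(bc')\log y_j)$. Finally, $\sum\tau(c')/\phi(c')\ll1$.
\end{proof}

\begin{lem}\label{top}
Let $y\ge3$, let $b$ be even and $y$-smooth, and let $X\ge(by)^2$. Put
\[
H=\frac X{\phi(b)\log X\log y},\qquad U=\Big(\frac{\log X\log_2X}{\log y}\Big)^2,
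\]
and consider the primes $P=bc+1\le X$ with $P^-(c)>y$.

(i) There are $O(H)$ of them.

(ii) The sum of $\tau(c)$ over them is $O(UH)$.

(iii) Let $n\le X$ be $y$-smooth. The number of these $P$ for which some prime $q\ne P$ satisfies $q-1\mid nc$ and $q-1\nmid n$ is $O(UH\tau(n)/\log y)$.
\end{lem}

\begin{proof}
Part (i) is the upper bound sieve. In (iii), write $q=av+1$ and $c=vv'$, where $a\mid n$, $v>y$ and $a\ne bv'$. For fixed $a$ and $v'$, sift the three forms $v$, $av+1$ and $bv'v+1$ by the primes up to $y$. This leaves $\ll X(\log_2X)^2/(bv'\log^3y)$ values of $v$. Now sum over $a$, and use $\sum1/v'\ll\log X/\log y$. The same count without the form $av+1$ gives (ii).
\end{proof}

The next lemma is a version of the Erd\H os--Wagstaff argument.

\begin{lem}\label{sub}
Fix $0<\alpha<\sigma$. Let $n,i\ge1$, and let $V$ be a formal product of distinct primes $\ell>y_i$, chosen independently with probabilities at most $\alpha/(\ell-1)$. The probability that some prime $q$ satisfies $q-1\mid[n,V]$ and $q-1\nmid n$ is
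\[
\ll_\alpha\Big(\frac{n\tau(n)}{\phi(n)\log y_i}\Big)^{\beta},\qquad\text{where }\beta=\beta(\alpha)>0.
\]
\end{lem}

\begin{proof}
Put $\psi(n)=n\tau(n)/\phi(n)$, and let $V_j$ be the $y_j$-smooth part of $V$. For some $j\ge i$ we have $q-1=ac$, where $a\mid nV_j$ and $c>1$ is a divisor of $V$ composed of primes from $I_j$. Given $V_j$, Lemma \ref{block} shows that this happens with probability $\ll\psi(n)\psi(V_j)16^{-j}$. A probability is at most $1$, so we may raise this bound to any power $\beta\in(0,1)$. Now $\E\psi(V_j)^\beta\ll16^{\alpha(2^\beta-1)(j-i)}$, and $\alpha(2^\beta-1)<\beta$ for small $\beta$. Summing over $j$ completes the proof.
\end{proof}

\section{Shifted prime divisors of integers with many divisors}

Let $J$ be a large integer, and let $g$ be the integer with $J^7\le16^g<16J^7$. To measure how evenly the divisors of a squarefree $n$ lie in progressions, put
\[
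\Theta(n)=\sum_{1<r\le\exp(J^2)}\ \prod_{\ell\mid r}\frac1{(\ell-2)^2}\ \sum_{\substack{\chi\bmod r\\\chi\text{ primitive}}}\ \prod_{p\mid n}\Big|\frac{1+\chi(p)}2\Big|^2,
\]
where $r$ runs over odd squarefree integers with $P^+(r)\le16^{2J}$. There are $\prod_{\ell\mid r}(\ell-2)$ primitive characters modulo $r$, so the coefficients in $\Theta$ have sum $O(J)$. By Rankin's trick, dropping the condition $r\le\exp(J^2)$ would add only $O(1/J)$.

\begin{lem}\label{key}
Let $2g\le j<J$ and $w=y_j$. There is a set $\cE_j$ of integers with $\sum_{a\in\cE_j}1/a\ll\exp(-c_2J^7)$ for which the following holds. Let $n$ be odd and squarefree, not divisible by $p_0(w)$ or by any element of $\cE_j$, and suppose that
\[
n\le w^{1/J},\qquad\tau(n)\ge J^{3/2}\log w,\qquad\Theta(n)\le1/J .
\]
Then, with $S$ as in Lemma \ref{clock},
\[
\E\big[z^{\omega(S)}\one(2av+1\text{ is composite whenever }a\mid n,\ v\mid S,\ v>1)\big]\le0.999 .
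\]
\end{lem}

\begin{proof}
Let $\cV$ be the set of $v\in(w^4,w^{16}]$ such that $P^-(v)>w$ and $2av+1$ is prime for some $a\mid n$. Fix a small $\eta>0$, and let $M=w^u$ run over the numbers $w^4(1+\eta)^i\le w^{16}$. For each interval $I=(M,(1+\eta)M]$ contained in $(w^4,w^{16}]$, we shall show that
\begin{equation}\label{quarter}
|\cV\cap I|\ge(K(u)-O(\eta))\frac{\eta M}{\log w},\qquad
K(u)=\begin{cases}u^{-1}\log(u/2-1)&(4\le u\le8),\\ \frac18\log3&(u\ge8).\end{cases}
\end{equation}
Note that $f(u/2)\ge4e^\gamma K(u)$.

Let $\cE_j$ consist of those $a\le w^{1/J}$ with $p_0=p_0(w)\nmid a$ such that, for some $M$,
\[
\sum_{e\le M^{1/2-2\eta},\ p_0\nmid e}|E(2aM+1;2ae)|>\frac M{(\log w)^3}.
\]
By Cauchy's inequality and the trivial bound for $E$, \eqref{BV} remains true with a weight $\tau(r)$ and a smaller $c_1$. Hence $\cE_j$ has $\ll A\exp(-c_3\sqrt{\log w})$ elements in each interval $[A,2A]$. Since $\log w\ge J^{14}$, this gives the stated bound for $\cE_j$.

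Put $\kappa=\log_2J$ and $w_1=M^{1/\kappa}$, so that $n<w_1<w$. Define
\[
V_a=\prod_{\ell\le w_1,\ \ell\nmid2a}\frac{\ell-2}{\ell-1},\qquad
R(v)=\frac\kappa{\tau(n)}\sum_{a\mid n}\frac{\one(2av+1\text{ prime})}{V_a}.
\]

\emph{The mean of $R$.} For each $a\mid n$, apply the lower bound linear sieve of level $M^{1/2-2\eta}$ to the integers $v\in I$ with $2av+1$ prime, sifting by the primes $\ell\le w$ other than $p_0$. The remainder is negligible because $a\notin\cE_j$. The number of $v$ that remain is at least
\[
(4e^\gamma K(u)-O(\eta))\frac{\eta M}{\log M}\prod_{\ell\le w,\ \ell\nmid2a}\frac{\ell-2}{\ell-1}
=(4e^\gamma K(u)-O(\eta))\frac{\eta MV_a}{\kappa\log w}.
\]
If $p_0\le w$, the upper bound sieve shows that $\ll MV_a/(p_0\kappa\log w)$ of them are multiples of $p_0$. Therefore
\begin{equation}\label{first}
\sum_{v\in\cV\cap I}R(v)\ge(4e^\gamma K(u)-O(\eta))\frac{\eta M}{\log w}.
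\end{equation}

\emph{A nearly constant majorant for $R$.} We bound the variance of a sieve majorant, in the manner of \cite{Fr}. Let $\nu(t)=\sum_{e\mid t}\xi_e$ be the upper bound linear sieve of level $M^{1/2-2\eta}$ for the primes in $(w_1,M^{1/4-\eta}]$, and put $\bar\nu=\sum\xi_e/e$. Then $0\le\kappa\bar\nu\le4e^\gamma+O(\eta)$ and $\sum|\xi_e|/e\ll\kappa$. We have $R(v)\le\kappa T(v)$, where
\[
T(v)=\frac1{\tau(n)}\sum_{a\mid n}T_a(v),\qquad T_a(v)=\frac{\one(P^-(2av+1)>w_1)}{V_a}\,\nu(2av+1).
\]
Let $\sum'$ denote a sum over $v\in I$ with $P^-(v)>w_1$, and put $Y=\eta M\prod_{\ell\le w_1}(1-1/\ell)$. Expand $\nu$, and apply the fundamental lemma to the primes up to $w_1$ in each resulting progression. The moduli are at most $M^{1-4\eta}$. For $a\ne a'$, no prime above $w_1$ divides $aa'(a-a')$, so the conditions $e\mid2av+1$ and $e'\mid2a'v+1$ are compatible exactly when $(e,e')=1$. Dropping this coprimality condition costs $O(\kappa^2/w_1)$. Thus, with $\Delta=\kappa^2e^{-\eta\kappa}$,
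\[
{\sum}'1=Y(1+O(\Delta)),\qquad{\sum}'T_a=Y(\bar\nu+O(\Delta)),\qquad{\sum}'T_aT_{a'}=Y\mathfrak S(a,a')(\bar\nu^2+O(\Delta))
\]
for $a\ne a'$, where
\[
\mathfrak S(a,a')=\prod_{2<\ell\le w_1}\bigg(1+\frac1{(\ell-2)^2}\sum_{\substack{\chi\bmod\ell\\\chi\ne\chi_0}}\chi(a)\overline{\chi(a')}\bigg).
\]
All factors here are nonnegative. As $a-a'$ has at most $16^J$ prime factors, the primes $\ell>16^{2J}$ contribute $1+O(16^{-J})$. The product over the other primes, averaged over all pairs of divisors of $n$, equals $1+\Theta(n)+O(1/J)$.

For the diagonal terms, $\nu(2av+1)\le4^\kappa$ gives $\sum'T_a^2\ll Y16^\kappa\log w$. By the hypothesis on $\tau(n)$, they contribute $O(Y/J)$ to $\sum'T^2$. It follows that $\sum'(T-\bar\nu)^2\ll Y\Delta$. By Cauchy's inequality,
\[
\sum_{v\in\cV\cap I}R(v)\le\kappa\bar\nu\,|\cV\cap I|+O(\kappa Y\Delta^{1/2})\le(4e^\gamma+O(\eta))|\cV\cap I|+o\Big(\frac M{\log w}\Big).
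\]
Together with \eqref{first}, this proves \eqref{quarter}.

\emph{Conclusion.} By \eqref{quarter} and Lemma \ref{clock}, the expectation in the lemma is at most
\[
16^{z-1}-\frac z{16}\int_4^{16}G(u)K(u)\,du+O(\eta)+o(1).
\]
On $[4,8]$ both $G$ and $K$ are increasing and concave. So on each unit interval the integral of $GK$ is at least the product of the averages of their endpoint values. These values, rounded down, are
\[
\begin{array}{c|ccccc}
u&4&5&6&7&8\\\hline
G&1.426&1.514&1.597&1.675&1.748\\
K&0&0.0810&0.1155&0.1308&0.1373
\end{array}
\]
and they give $\int_4^8GK>0.64$. Next,
\[
\int_8^{15}G=7+z\Big(31\log\frac{31}{16}-24\log\frac32-7\Big)+15z^2\Big(\frac7{17}-\log\frac{32}{25}\Big)>13.79,
\]
and $G(u)\ge G(16)>2.09$ on $[15,16]$. Hence $\int_4^{16}GK>2.82$, and
\begin{equation}\label{numeric}
16^{z-1}-\frac z{16}\int_4^{16}GK<1.18592-0.18708<0.9989 .
\end{equation}
Taking $\eta$ small and then $J$ large completes the proof.
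\end{proof}

\section{Products of shifted primes with no new shifted prime divisor}

Put $\tau^*(b)=\tau(b)2^{-\omega(b)}$. A \emph{random integer of level $h$} takes each $y_h$-smooth value $b$ with probability proportional to $\tau^*(b)/\phi(b)$. This probability is $\asymp\tau^*(b)/(\phi(b)\log y_h)$. The primes $\ell\le y_h$ divide such an integer independently, with probabilities $1/\ell+O(1/\ell^2)$.

Let $b_0,\ldots,b_k$ be independent random integers of levels $J=h_0\ge h_1\ge\cdots\ge h_k\ge0$. Put $h=h_1$, or $h=0$ if $k=0$. Let $N_j$ be the product of the odd primes $\ell\le y_j$ dividing $b_0\cdots b_k$, and define
\[
X_j=\omega(N_j)-4j,\qquad
\Xi=\begin{cases}\min(1,2^{X_J})&(h<J),\\1&(h=J).\end{cases}
\]
A \emph{hit} is a prime $2av+1$ where, for some $j\ge g$ and some $i$, we have $a\mid N_j$ and $v>1$ is a squarefree divisor of $b_i$ composed of primes from $I_j$.

\begin{lem}\label{walk}
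Uniformly for $k\le J^2$ and all choices of the levels,
\[
\E\big[\Xi\,\one(\text{there is no hit})\big]\ll J^{O(1)}16^{-\delta J}\prod_{i=2}^k\big(J^{0.9}\,0.999^{h_i}\big)+e^{-J^5}.
\]
\end{lem}

\begin{proof}
We first discard two rare events. Since $\E e^{\omega(N_J)}\le e^{O(J^3)}$, we have $\omega(N_J)>J^6$ with probability $O(e^{-J^5})$. Also, $\PR(a\mid N_J)\le O(J^2)^{\omega(a)}/a$ for squarefree $a$. By Cauchy's inequality, $N_J$ has a divisor in some $\cE_j$ with probability at most $\exp(O(J^5)-c_2J^7/2)$. Assume that neither event occurs.

Let $n_j$ be $N_j$ with the prime $p_0(y_{j+g})$ removed, if it is present. Call $j$ \emph{low} if $X_j\le5g$, and \emph{irregular} if $j>g$ and $\Theta(n_j)>1/J$. Suppose that $g<j<J-g$ and that $j$ is neither low nor irregular. Then $n_j$ satisfies the hypotheses of Lemma \ref{key} for the interval $I_{j+g}$, because
\[
n_j\le y_j^{J^6}\le y_{j+g}^{1/J},\qquad\tau(n_j)\ge2^{4j+5g}\ge J^{7/4}\log y_{j+g}.
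\]

Let $t$ be the least low index in $[h,J]$, or $t=J$ if there is none. Let $s\le t$ be the largest index of one of the following types, and define $A$ according to the first type that applies:
\[
\begin{array}{lll}
\text{(a)}&s\le h\text{ and }s\text{ is low},&A=(\sigma/2)^{X_s};\\
\text{(b)}&s\text{ is irregular},&A=z^{X_s}\Theta(n_s);\\
\text{(c)}&s\le g,&A=z^{X_s}.
\end{array}
\]
Every $j$ with $s<j<t$ exceeds $g$ and is neither low nor irregular. We claim that
\begin{equation}\label{three}
\Xi\le J^{O(1)}\cdot A\cdot z^{X_t-X_s}\cdot\sigma^{X_J-X_t}.
\end{equation}
If $h=J$ and $J$ is low, then $s=t=J$ is of type (a) and this is clear. Otherwise $\Xi\le\min(z^{X_J},\sigma^{X_J})$. Either $t=J$, or $t$ is low and $\sigma^{X_t}\le J^{O(1)}z^{X_t}$. Moreover $z^{X_s}\le J^{O(1)}A$ for each type. This proves \eqref{three}.

There are $O(J^2)$ choices for $s$, $t$ and the type, so we may fix them. We take expectations in \eqref{three}, starting with the largest primes.

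\emph{Primes above $y_t$.} These can divide only $b_0$. By \eqref{const},
\[
\E\sigma^{X_J-X_t}\ll(16^{\sigma-1}\sigma^{-4})^{J-t}=16^{-\delta(J-t)}.
\]

\emph{Primes in $(y_s,y_t]$.} Let $S_{i,j}$ be the product of the primes of $I_j$ dividing $b_i$. Since $z^4>16^\delta$,
\[
z^{X_t-X_s}\le16^{-\delta(t-s)}\prod_{s\le j<t}\ \prod_{i:\,h_i>j}z^{\omega(S_{i,j})}.
\]
Let $s+g<j<t$. We retain the condition that $n_{j-g}$ satisfies the hypotheses of Lemma \ref{key}, which depends only on primes below $I_j$. We also retain the condition that no $S_{i,j}$ forms a hit with a divisor of $n_{j-g}$. Given the smaller primes, the $S_{i,j}$ are independent, so each $i$ with $h_i>j$ contributes a factor at most $0.999$. For each $i$, the remaining $j\le s+g$ contribute $O(16^{(z-1)g})$ in all. As $h_i\le t$ for $i\ge1$, this range gives at most
\[
J^{O(1)}16^{-\delta(t-s)}\prod_{i=2}^kO\big(16^{(z-1)g}\,0.999^{(h_i-s-g-1)_+}\big),
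\]
where $x_+=\max(x,0)$.

\emph{Primes up to $y_s$.} Put $r_i=(\min(h_i,s)-g)_+$. We show that
\begin{equation}\label{EA}
\E A\le J^{O(1)}16^{-\delta s}\prod_{i=2}^kO\big(16^{(z-1)g}\,0.999^{r_i}\big).
\end{equation}
The primes up to $y_g$ contribute $O(16^{(z-1)g})$ for each $i$, and this settles type (c). For $\ell>y_g$,
\[
\PR(\ell\mid N_J)=\frac{\#\{i:y_{h_i}\ge\ell\}}\ell+O\Big(\frac{J^4}{\ell^2}\Big),
\]
and the errors have sum $o(1)$. For type (a) with $s>0$, this gives
\[
\E A\le(\sigma/2)^{-4s}\prod_{i=0}^kO\big(16^{-(1-\sigma/2)r_i}\big).
\]
Here $r_0,r_1\ge s-g$, and $(\sigma/2)^{-4s}16^{-(2-\sigma)s}=16^{-\delta s}$ by \eqref{const}. So \eqref{EA} holds.

For type (b), let $\chi$ be a character occurring in $\Theta$. Its conductor is less than $\exp(\sqrt{\log y_g})$, so by \cite[Ch.~20]{Da},
\[
\operatorname{Re}\sum_{y_g<\ell\le Y}\frac{\chi(\ell)}\ell\le O(1)\qquad(Y\ge y_g);
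\]
an exceptional zero only makes this sum smaller. For $\ell>y_g$ we have $|(1+\chi(\ell))/2|^2=(1+\operatorname{Re}\chi(\ell))/2$. Thus, in the term belonging to $\chi$, the primes above $y_g$ contribute $O(16^{-(1-z/2)r_i})$ for each $i$. The coefficients of $\Theta$ have sum $O(J)$, and \eqref{EA} follows.

Multiplying the three estimates gives $J^{O(1)}16^{-\delta J}$, times a factor for each $i\ge2$ which is
\[
\ll16^{2(z-1)g}\,0.999^{h_i-2g}\ll J^{0.87}\,0.999^{h_i}.\qedhere
\]
\end{proof}

We now pass from random integers to shifted primes. Let $m$ be squarefree, let $b$ be even, and put $n=[\lambda(m),b]$. Then $m\mid D_n$, and we call the pair $(m,b)$ \emph{closed} if $D_n=m$. Define
\[
\Xi_J(m,b)=\begin{cases}\min(1,\tau(n)/\log y_J)&\text{if }P^+(\phi(m))\le y_J,\\1&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{closed}
Summing over closed pairs with $P^+(\phi(m))\le y_{J+g}$ and $P^+(b)\le y_J$, we have
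\[
\sum\frac{\Xi_J(m,b)}{m\,\phi(b)\log y_J}\le16^{-\delta J+o(J)}\qquad(J\to\infty).
\]
\end{lem}

\begin{proof}
If $P^+(p-1)\in I_j$, we give $p$ the level $\min(j,J)$. If $p-1$ is a power of $2$, we give it level $0$. For $p$ of level $h$, write $p-1=b'c$, where $b'$ is the $y_h$-smooth part. Fix $h$ and $b'$. By Lemma \ref{block},
\begin{equation}\label{dom}
\sum_p\frac{\tau(c)}p\ll\frac1{\phi(b')\log y_h}\quad(h<J),\qquad\quad
\sum_p\frac1p\ll\frac g{\phi(b')\log y_J}\quad(h=J).
\end{equation}
For the second bound, in which $P^+(p-1)\le y_{J+g}$, we have summed over $J\le j<J+g$ and over the part of $p-1$ composed of primes from $(y_J,y_j]$. In particular, the primes under consideration have reciprocal sum $O(J)$.

Write $m=p_1\cdots p_k$ in order of decreasing level, $p_i-1=b_ic_i$, and $b_0=b$. The terms with $k>J^2$ contribute $O(e^{-J^2})$. The terms in which a prime $\ell>y_g$ divides two of $b,p_1-1,\ldots,p_k-1$ contribute at most $e^{O(J)}\sum_{\ell>y_g}\ell^{-2}\ll e^{-J^2}$.

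In every other term, $b_0,\ldots,b_k$ have no hit. Indeed, a hit $q=2av+1$ with $v\mid b_i$ satisfies $q-1\mid n$, so $q\mid m$. Since $v$ divides both $q-1$ and $b_i$, we must have $i\ge1$ and $q=p_i$. But $P^+(q-1)=P^+(v)\le y_{h_i}<P^+(p_i-1)$, a contradiction.

If all the $p_i$ have level less than $J$, then
\[
\tau(n)\le2^{\omega(N_J)+1}\prod_{i=0}^k\tau^*(b_i)\prod_{i=1}^k\tau(c_i),
\]
so that $\Xi_J(m,b)\le2\,\Xi\prod\tau^*(b_i)\prod\tau(c_i)$. Otherwise $\Xi_J(m,b)=\Xi=1$. By \eqref{dom}, we may therefore replace the sum over each $p_i$ of a given level by $O(g)$ times an average over a random integer of that level. The same applies to $b$.

Apply Lemma \ref{walk} and sum over the levels, counting $p_2,\ldots,p_k$ in all $(k-1)!$ orders. The total is
\[
\ll J^{O(1)}16^{-\delta J}\sum_{k\ge1}\frac{O(gJ^{0.9})^{k-1}}{(k-1)!}+e^{O(gJ)-J^5}+e^{-J^2}\le16^{-\delta J+o(J)}.\qedhere
\]
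\end{proof}

\section{Proof of Theorem \ref{main} (i), (ii), and the upper bound in (iii)}\label{sec:main}

Throughout, $m$ is squarefree. Let $\rho_j(m)$ be the probability that $(m,W_j)$ is closed. It decreases with $j$, and we define
\[
\rho(m)=\lim_{j\to\infty}\rho_j(m)=\PR(D_{[\lambda(m),W]}=m).
\]
Let $\mathcal M_h$ be the set of $m$ with $P^+(\phi(m))\in I_h$, and include in $\mathcal M_0$ those for which $\phi(m)$ is a power of $2$. Each $\mathcal M_h$ has a finite reciprocal sum, by Lemma \ref{block}. By \eqref{Wlaw} and Lemma \ref{closed} with $J=h$,
\begin{equation}\label{tail}
\sum_{m\in\mathcal M_h}\frac{\rho_h(m)}m\le16^{-\delta h+o(h)}.
\end{equation}
Dominated convergence now gives
\[
C_J:=\sum_{P^+(\phi(m))\le y_J}\frac{\rho_J(m)}m\longrightarrow C:=\sum_m\frac{\rho(m)}m<\infty .
\]

Let $x$ be large, put $L=\log_2x$, and let $J$ be any integer with
\begin{equation}\label{J}
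L^6\le\frac{\log x}{\log y_J}\le256L^6 .
\end{equation}
Then $y_{J+g}\ge x$ and $Z:=y_J^{L^3}\le x^{1/L^3}$. Call a quantity \emph{negligible} if it is at most $x/(\log x)^{1+\delta-o(1)}$ in absolute value.

Write a squarefree $d\le x$ as $mP$ with $P=P^+(d)$, and write $P-1=bc$, where $b$ is the $y_J$-smooth part. The number of $d$ with $P\le x^{1/L^2}$ is $O(xe^{-L^2/2})$, by \cite[Theorem III.5.1]{Te}. The number with $b>Z$ is at most $\sum_{m\le x}\sum_{b>Z}x/(mb)$, which is negligible by Lemma \ref{rankin}. The number for which a prime $\ell>y_J$ divides both $P-1$ and $\phi(m)$ is $O(x(\log x)^2/y_J)$. We discard all of these.

For the remaining $d$, we have $c>1$ and $\lambda(d)=nc$, where $n=[\lambda(m),b]$ is coprime to $c$. In particular $P-1\nmid n$. So if $d\in\cD$, then $(m,b)$ is closed.

First suppose that $P^+(\phi(m))>y_J$. Since $x/m>x^{1/L^2}$, Lemma \ref{top} (i) shows that each closed pair arises from
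\[
\ll\frac{xL^2}{\log x}\cdot\frac1{m\,\phi(b)\log y_J}
\]
values of $d$. By Lemma \ref{closed}, the number of such $d\in\cD$ is negligible.

Now suppose that $P^+(\phi(m))\le y_J$. By Lemma \ref{rankin} we may assume that $m\le Z$. If $(m,b)$ is closed but $d\notin\cD$, then some prime $q\ne P$ satisfies $q-1\mid nc$ and $q-1\nmid n$. By Lemma \ref{top} (i) and (iii), each closed pair arises from
\[
\ll\frac{xL^{O(1)}}{\log x}\cdot\frac{\Xi_J(m,b)}{m\,\phi(b)\log y_J}
\]
such values of $d$. Again the total is negligible, by Lemma \ref{closed}.

Thus, with a negligible error, $D(x)$ counts the pairs $m\le Z$, $P\le x/m$ for which $P^+(\phi(m))\le y_J$ and $(m,b)$ is closed. By Lemma \ref{kub}, their number is
\[
\sum_{\substack{m\le Z\\P^+(\phi(m))\le y_J}}\rho_J(m)\,\pi(x/m)+O\Big(\frac x{(\log x)^3}\Big).
\]
Here
\[
\pi(x/m)=\frac x{m\log x}\Big(1+O\Big(\frac{\log2m}{\log x}\Big)\Big).
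\]
By Lemma \ref{rankin}, we may ignore those $m\in\mathcal M_h$ with $\log m>16^{h+1}L^3$. By \eqref{tail}, the error terms from the other $m$ total
\[
\ll\frac{xL^3}{(\log x)^2}\sum_{h<J}16^{(1-\delta)h+o(h)},
\]
which is negligible. Removing the condition $m\le Z$ with Lemma \ref{rankin}, we obtain
\begin{equation}\label{DCJ}
D(x)=\frac x{\log x}\Big(C_J+O\big((\log x)^{-\delta+o(1)}\big)\Big).
\end{equation}
For each large $J$ there is an $x$ for which both $J$ and $J+1$ satisfy \eqref{J}. Hence $|C_{J+1}-C_J|\le16^{-\delta J+o(J)}$, and the same bound holds for $|C-C_J|$. This proves (i), with $C>0$ by Theorem A (ii).

All the errors above were bounded in absolute value for each $m$. So, for fixed $m$, the number of $P\le x/m$ with $mP\in\cD$ is $\rho_J(m)\pi(x/m)+o(x/\log x)$. This proves (ii).

There are only finitely many squarefree $m$ with $P^+(m)\le y$. By (i) and (ii), the relative density in (iii) therefore exists and equals
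\begin{equation}\label{dens}
\frac1C\sum_{P^+(m)>y}\frac{\rho(m)}m .
\end{equation}
Put $L=\log_2y$, and let $j$ be maximal with $y_j^{L^3}\le y$. The terms with $P^+(\phi(m))\le y_j$ contribute $O(e^{-L^2/2})$, by Lemma \ref{rankin}. By \eqref{tail}, the others contribute at most $16^{-\delta j+o(j)}=(\log y)^{-\delta+o(1)}$.

\section{Proof of the lower bound in Theorem \ref{main} (iii), and of Corollary \ref{cor}}

We use the terms $m=6p$ in \eqref{dens}. Fix a small $\eps>0$ and put $\theta=(1-3\eps)\sigma/2$. Let $J$ satisfy \eqref{J} with $x=y$, and let $W'$ be an independent copy of $W$. Let $\mathcal B$ be the set of pairs $(b,b')$ of even, squarefree, $y_J$-smooth integers such that
\[
D_{[b,b']}=6,\qquad\tau([b,b'])\le16^{(1-2\eps)J}.
\]
We first show that
\begin{equation}\label{tilt}
\Pi:=\PR\big((W_J,W_J')\in\mathcal B\big)\ge16^{-2Q(\theta)J-o(J)}.
\end{equation}
Fix a large $i$. Form $b$ and $b'$ independently, each as twice a product of primes $\ell\in(y_i,y_J]$ chosen independently with probabilities $\theta/\ell$. Apply Lemma \ref{sub} with $n=2$ and $\alpha=2\theta$, together with Chebyshev's inequality. With probability at least $1/2$, we have $D_{[b,b']}=6$, and both $\omega(b)$ and $\omega(b')$ equal $\theta J\log16+O(J^{2/3})$. Such pairs lie in $\mathcal B$.

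In this experiment a value $b$ has probability $\ll_i\theta^{\omega(b)}/(\phi(b)(\log y_J)^\theta)$. For the values just described, \eqref{Wlaw} shows that this is at most $16^{Q(\theta)J+o(J)}\PR(W_J=b)$. This proves \eqref{tilt}.

Let $y\le X\le y^2$. Choose $p\in(X,2X]$ uniformly and independently of $W'$, and write $p-1=bc$, where $b$ is the $y_J$-smooth part. By Lemma \ref{kub}, $(b,W_J')\in\mathcal B$ with probability $(1+o(1))\Pi$. Apply Lemma \ref{top} (ii) and (iii) to each $(b,b')\in\mathcal B$, with $n=[b,b']$; here $n\le y_J^{4J}$ and $U=J^{O(1)}$. By \eqref{Wlaw}, after removing an event of probability $o(\Pi)$, we also have $\tau(c)\le16^{\eps J}$, and the integer $n'=[p-1,W_J']$ satisfies
\[
D_{n'}=6p,\qquad\tau(n')\le16^{(1-\eps)J}.
\]
The part of $W'$ above $y_J$ is squarefree with probability $1-o(1)$. So Lemma \ref{sub}, with $\alpha=1$ and $i=J$, shows that $D_{[p-1,W']}=6p$ with conditional probability $1-o(1)$.

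Hence the mean of $\rho(6p)$ over $p\in(X,2X]$ is at least $(1+o(1))\Pi$. Summing over dyadic $X$,
\[
\sum_{p>y}\frac{\rho(6p)}p\gg\Pi\ge(\log y)^{-2Q(\theta)-o(1)}.
\]
As $\eps\to0$, $2Q(\theta)\to\delta$. The proof of Theorem \ref{main} is complete.

\begin{proof}[Proof of Corollary \ref{cor}]
For fixed $m$, the sieve shows that $mP+1$ is prime for $o(\pi(x))$ primes $P\le x$. So (a) follows from Theorem \ref{main}.

For (b), we carry over to $W$ the argument that Pomerance and Wagstaff use for subscripts \cite[\S3]{PW}. With $J$ as in \eqref{J}, we have $\tau(W_J)\le(\log y_J)^{3/4}$ with probability $1-o(1)$. Lemmas \ref{kub}, \ref{rankin} and \ref{top} (iii) then give $D_{P-1}=D_bP$ for almost all $P\le x$, where $b$ is the $y_J$-smooth part of $P-1$. Hence $c_d=\PR(D_W=d)$.

Write $W=W^\flat W^\sharp$, where $W^\flat$ is the part supported on the primes dividing $\lambda(d)$. If $D_W=d$, then $D_{W^\flat}=d$ and $D_{2W^\sharp}=6$. By independence,
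\[
\frac{c_d}{c_6}\le\frac{\PR(D_{W^\flat}=d)}{\PR(W^\flat=2)} .
\]
We bound this ratio prime by prime. A prime $\ell\ge5$ dividing $\lambda(d)$ contributes at most $1/(\ell-2)$. If $3\mid\lambda(d)$, then $d$ determines whether $9\mid W$, because $19$ is prime; so $3$ contributes at most $2/3$. Since $5$ and $17$ are prime, $d$ determines whether $e_2=1$, $e_2\in\{2,3\}$ or $e_2\ge4$. So $2$ contributes at most $1$, and at most $3/4$ if $4\mid\lambda(d)$. As $\lambda(d)>2$ for $d\ne6$, the ratio is at most $3/4$.
\end{proof}

\end{document}
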